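# Semistability in Mukai's models via Chow forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swinarski showed that nineteen singular curves and surfaces are GIT semistable in Mukai's models of genus 7, 8, 9 and 10. He did so by constructing eight invariant polynomials on a computer. We give a proof that can be checked by hand. A linear section is semistable in Mukai's sense as soon as its Chow form is semistable. Together with Kempf's theorem, this settles fifteen examples without using the equations of their linear spaces. The other four are handled by degeneration. We also verify by hand that all nineteen are linear sections as described.

## 1. Introduction

We work over ℂ. Mukai's varieties $X\subset\mathbb PV$ are the closed $G$-orbits in the following table.

| $g$ | $G$ | $V$ | $X$ |
|---|---|---|---|
| 7 | $\mathrm{Spin}_{10}$ | half-spin representation | spinor tenfold |
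| 8 | $\mathrm{SL}_6$ | $\Lambda^2\mathbb C^6$ | $\mathrm{Gr}(2,6)$ |
| 9 | $\mathrm{Sp}_6$ | $\ker(\Lambda^3\mathbb C^6\to\mathbb C^6)$ | Lagrangian Grassmannian |
| 10 | $G_2$ | $\mathfrak g_2$ | adjoint variety |

Each $X$ is smooth, is cut out by quadrics, and has codimension $g-2$ and degree $2g-2$. Mukai's models for curves and for K3 surfaces are $\mathrm{Gr}(g,V)/\!/G$ and $\mathrm{Gr}(g+1,V)/\!/G$. A subspace $P\subset V$ represents the scheme $Z(P)=X\cap\mathbb PP$.

In genus 8 we use Plücker coordinates $x_{ij}$. In genus 10 we use the basis $H_i,X_i,Y_i$ of [FH, Table 22.1], and stars denote the dual coordinates. The vectors $X_i,Y_i$ have roots $\pm\alpha_i$, where

$$\alpha_3=\alpha_1+\alpha_2,\quad \alpha_4=2\alpha_1+\alpha_2,\quad \alpha_5=3\alpha_1+\alpha_2,\quad \alpha_6=3\alpha_1+2\alpha_2 .$$

**Theorem** ([S2, Theorem 1.1]). *Each of the following schemes is $Z(P)$ for a $G$-semistable $P$.*

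1. *The tangent developable of the rational normal curve of degree $g$, for $7\le g\le10$.*
2. *The $g$-cuspidal curve with $g$-gonal symmetry, for $7\le g\le10$.*
3. *The balanced K3 carpet and the balanced ribbon, for $g=7,9$.*
4. *The graph curves of the graphs $\Gamma_7,\Gamma_8,\Gamma_9$ recalled in §3.*
5. *The surfaces 8c, 10c and curves 8d, 10d whose linear equations $W=P^\perp$ are*

$$\begin{aligned}
W_{8c}&=\langle x_{12}-x_{34},\ x_{12}-x_{13},\ x_{14}-x_{45},\ x_{16}-x_{23},\ x_{24}-x_{35},\ x_{26}-x_{36}\rangle,\\
W_{8d}&=W_{8c}+\langle x_{15}-x_{46}\rangle,\\
W_{10c}&=\langle X_1^*-Y_1^*,\ Y_2^*-Y_3^*,\ X_4^*-X_5^*\rangle,\\
W_{10d}&=W_{10c}+\langle H_1^*-Y_5^*\rangle .
\end{aligned}$$

*The schemes 8c, 8d, 10c, 10d have respectively 4, 5, 2, 4 components, all generically nonreduced.*

**Previous work.** Greer, Li and Tian [GLT] proved stability of smooth Brill–Noether general K3 surfaces. Farkas and Verra [FV] treated general smooth and irreducible nodal curves through a related GIT problem. The genus 7 curves were first studied in [S1].

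The only proof of the Theorem known to me is that of [S2]. It evaluates eight invariants whose construction takes about 38 hours of computer time and produces about 17 MB of output. One of them uses a Gelfand–Tsetlin formula proved in an appendix. The schemes $Z(P)$ are also identified by computer.

**What is new.** The proof below uses no computer calculation and no result of [S1] or [S2].

- Sections 2–4 prove semistability, replacing the eight invariants and the appendix. In cases 1–4 they prove more: *every* $P$ whose section is projectively equivalent to the named scheme is semistable. This includes the particular spaces listed in [S2].
- Section 5 proves that such $P$ exist, and checks the descriptions in case 5. It replaces the computer identifications in [S2, Theorem 4.1].

Lemma 2 is elementary and close in spirit to the comparison of quotients in [FV]. The use of Kempf's theorem for curves with multiplicity-free symmetry comes from Morrison–Swinarski [MS]; see also [AFS]. The idea of locating $P$ through automorphisms is Swinarski's.

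## 2. Two lemmas

A vector is *unstable* if its orbit closure contains $0$, and *semistable* otherwise. A subspace is semistable if its Plücker vector is. Given a one-parameter subgroup $\lambda$, let $\operatorname{ord}x$ be the least $\lambda$-weight occurring in $x\neq0$. It is additive on tensor products and on products of polynomials.

**Lemma 1** (Kempf). *Let $x\ne0$ be unstable for a connected reductive group, and let $H$ be a reductive subgroup, possibly finite, preserving $\mathbb Cx$. Then $\operatorname{ord}x>0$ for some $\lambda$ commuting with $H$.*

*Proof.* By [K, Theorem 3.4 and Corollary 3.5], the optimal destabilizing one-parameter subgroups all define the same parabolic $Q$ and form a $Q$-conjugacy class. The group $Q$ is canonically attached to $\mathbb Cx$, so $H\subset N(Q)=Q$. Being reductive, $H$ lies in a Levi subgroup of $Q$. That Levi subgroup is the centralizer of an optimal $\lambda$. ∎

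Let $Y\subset\mathbb PE$ be reduced of pure codimension $c$. Its *Chow form* $R_Y$ is the equation of the hypersurface in $\mathrm{Gr}(c,E)$ of subspaces that meet $Y$. It has degree $\deg Y$ in the Plücker coordinates. We may write it as a polynomial in $c$ vectors spanning the subspace, or in $\dim Y+1$ linear forms defining it.

**Lemma 2.** *Suppose that $Y=Z(P)_{\rm red}$ has codimension $g-2$ in $\mathbb PP$, and that it is irreducible or has degree $2g-2$. If $R_Y$ is $\mathrm{SL}(P)$-semistable, then $P$ is $G$-semistable.*

*Proof.* View $R_X$ as a polynomial in $g-2$ vectors of $V$. It is $G$-invariant, since $G$ has no nontrivial characters. Its restriction to vectors of $P$ has the same zeros as $R_Y$. Under either hypothesis, this restriction is therefore a power of $R_Y$, up to a scalar.

Let $\varphi_0:\mathbb C^k\to V$ be an isomorphism onto $P$. There is a homogeneous $\mathrm{SL}_k$-invariant $I$ of positive degree with $I(\varphi_0^*R_X)\neq0$. The function

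$$\mathrm{Hom}(\mathbb C^k,V)\to\mathbb C,\qquad \varphi\mapsto I(\varphi^*R_X)$$

is a homogeneous polynomial of positive degree, invariant under $\mathrm{SL}_k\times G$. By $\mathrm{SL}_k$-invariance it is a polynomial in the Plücker coordinates. So it is a $G$-invariant form on $\mathrm{Gr}(k,V)$ that does not vanish at $P$. ∎

## 3. Semistability in cases 1–4

Let $Y\subset\mathbb PE$ be the reduced scheme of one of these examples. By Lemma 2 it suffices to show that $R_Y$ is semistable. Suppose it is not, and let $H$ be a reductive group of symmetries of $Y$, rescaled into $\mathrm{SL}(E)$. Lemma 1 gives a $\lambda$ in $\mathrm{SL}(E)$ that commutes with $H$ and has $\operatorname{ord}R_Y>0$.

### 3.1. Nine examples with irreducible symmetry

If $H$ acts irreducibly on $E$, then $\lambda$ is trivial by Schur's lemma, a contradiction. Write $S^n=\mathrm{Sym}^n\mathbb C^2$.

- The tangent developable is $\mathrm{SL}_2$-invariant in $\mathbb PS^g$.
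- The balanced carpet of genus $2k+1$ is supported on the $\mathrm{SL}_2\times\mathrm{SL}_2$-invariant scroll $\mathbb P^1\times\mathbb P^1\subset\mathbb P(S^k\otimes S^1)$.
- The ribbon is supported on the rational normal curve in $\mathbb PS^{g-1}$.

For a trivalent graph $\Gamma$, the space $E=H^1(\Gamma,\mathbb C)$ is generated by the oriented edges. The relations say that reversing an edge changes its sign, and that the three edges leaving a vertex sum to zero. These three edges span a line in $\mathbb PE$. The canonical graph curve is the union of these $2g-2$ lines [BE].

- $\Gamma_8$ is the Heawood graph, the incidence graph of the Fano plane. Here $E$ is the Steinberg representation of $\mathrm{GL}_3(\mathbb F_2)$, which is irreducible [So].

### 3.2. The graph curves of genus 7 and 9

For $m=3,4$, the graph $\Gamma_{2m+1}$ consists of a cycle $\mathbb Z/3m$, the *rim*, and $m$ *hubs*. The $i$-th hub is joined to $i$, $i+m$ and $i+2m$.

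Let $\sigma$ be the rotation and $\varepsilon$ a rim edge. The spokes are $\pm\sigma^i(\sigma-1)\varepsilon$, so

$$E=\mathbb C[\sigma]\big/\big((\sigma-1)(1+\sigma^m+\sigma^{2m})\big).$$

Put $\zeta=e^{2\pi i/3m}$ and $J=\{0\}\cup\{j\in\mathbb Z/3m:3\nmid j\}$. Then $E$ has a basis $(e_j)_{j\in J}$ with $\sigma e_j=\zeta^je_j$ and $\varepsilon=\sum e_j$. Take $H=\langle\sigma\rangle$. Then $\lambda$ is diagonal, with weights $r_j$ summing to zero.

The Chow form is the product of the Plücker vectors of the lines. The rim lines are rotations of $\langle\varepsilon,\sigma\varepsilon\rangle$, so all their Plücker coordinates are nonzero. The hub lines are rotations of the line spanned by

$$\sum_{j\equiv1\ (3)}(\zeta^j-1)e_j\quad\text{and}\quad\sum_{j\equiv2\ (3)}(\zeta^j-1)e_j .$$

Averaging $r_i+r_j$ over $i\equiv1$, $j\equiv2 \pmod 3$ shows that every line has order at most $-r_0/m$. Hence $r_0<0$. Averaging $r_0+r_j$ over $j\ne0$ shows that each rim line has order at most $r_0-r_0/(2m)$. Therefore

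$$\operatorname{ord}R_Y\le -r_0+3m\Big(r_0-\frac{r_0}{2m}\Big)=\Big(3m-\frac52\Big)r_0<0,$$

a contradiction.

### 3.3. The cuspidal curves

The tangent developable is parametrized by $y_j=(\alpha+j\beta)t^j$ for $0\le j\le g$. The cuspidal curve is its section $y_0=y_g$. It is therefore parametrized by

$$y_j=t^{j-1}\big(j+(g-j)t^g\big),\qquad 0\le j<g,$$

which we regard as binary forms of degree $d=2g-2$.

Let $H$ be generated by $t\mapsto e^{2\pi i/g}t$ and $t\mapsto1/t$. The first generator has distinct eigenvalues, and the second exchanges $y_j$ and $y_{g-j}$. So $\lambda$ is diagonal in the basis $e_j$ dual to the $y_j$, with weights $r_j=r_{g-j}$. Rescale the weights so that $\min r_j=-1$, and put $s_j=r_j+1\ge0$. Then $\sum s_j=g$.

For $i=1,2,3$, take $f=y_i+cy_{g-i}$ with $c$ general. It vanishes to order $i-1$ at $t=0$ and at $t=\infty$, which map to $e_1$ and $e_{g-1}$. The forms $y_i,y_{g-i}$ have no other common zero. So the remaining $d-2i+2$ zeros of $f$ move with $c$, and map to points with all coordinates nonzero. Such points have order $-1$.

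Now $R_Y(f,\cdot)\in\mathrm{Sym}^dE$ is the product of these $d$ points, and substituting $f$ lowers weights by $dr_i$. Hence

$$0<\operatorname{ord}R_Y\le dr_i+(2i-2)r_1-(d-2i+2)=ds_i+(2i-2)s_1-2d .$$

Since $d\ge12$, this gives

$$s_1>2,\qquad s_2>2-s_1/6,\qquad s_3>2-s_1/3 .$$

The indices $\pm1,\pm2,\pm3$ are distinct modulo $g$. So $g\ge2(s_1+s_2+s_3)>8+s_1>10$, a contradiction.

## 4. Semistability in case 5

The isomorphism $\Lambda^kV\cong\Lambda^{\dim V-k}V^*$ identifies the Plücker vector of $P$ with the Plücker vector $p$ of $W$. Invariants are constant on orbit closures. So it suffices to find a $\lambda_0$ for which $p_0=\lim_{t\to0}\lambda_0(t)p$ exists and is semistable. By Lemma 1, any nonzero vector fixed by a maximal torus is semistable.

**10c and 10d.** Take $\alpha_1(\lambda_0)=-1$ and $\alpha_2(\lambda_0)=4$. The lowest-weight terms of the two Plücker vectors are, up to sign,

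$$Y_1^*\wedge Y_3^*\wedge X_4^*\qquad\text{and}\qquad Y_1^*\wedge Y_3^*\wedge X_4^*\wedge H_1^* .$$

Both have torus weight $\alpha_1+\alpha_3-\alpha_4=0$, so both examples are semistable.

**8c.** Use the basis

$$a=x_1,\quad b=x_6,\quad c=x_1+x_4,\quad d=x_1+x_5,\quad u=x_2-x_3,\quad v=x_3$$

of $(\mathbb C^6)^*$. Put $w=a-c$, and write $ab$ for $a\wedge b$. Then

$$W_{8c}=\langle au,\ bu,\ cv,\ dv-cu,\ ab-uv,\ wd\rangle,\qquad W_{8d}=W_{8c}+\langle ad+wb\rangle. \tag{1}$$

Give $a,b,c,d,u,v$ the weights $0,0,-1,-1,3,-1$. The limit for 8c is $\pm\, au\wedge bu\wedge cv\wedge dv\wedge ab\wedge cd$. Every letter occurs twice, so this vector is fixed by a maximal torus.

**8d.** Give $u,v$ the weights $1,-1$, and give $a,b,c,d$ weight $0$. The limit is

$$p_0=\pm\, au\wedge bu\wedge cv\wedge dv\wedge q,\qquad q=r\wedge(ab-uv),\qquad r=wd\wedge(ad+wb).$$

Let $A=\langle a,c\rangle$ and $B=\langle b,d\rangle$. The torus acting on $A,B,u,v$ by $s,s^{-1},t,t^{-1}$ fixes $p_0$. Suppose $p_0$ is unstable. Then Lemma 1 gives a $\lambda$ with $\operatorname{ord}p_0>0$ that preserves $A$, $B$, $\mathbb Cu$ and $\mathbb Cv$.

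Let $\alpha,\beta,\gamma$ be its weights on $\Lambda^2A$, $\Lambda^2B$ and $uv$, so that $\alpha+\beta+\gamma=0$. The five factors of $p_0$ involve different $\lambda$-stable summands of $V^*$. Hence

$$\operatorname{ord}p_0=\operatorname{ord}a+\operatorname{ord}c+\operatorname{ord}b+\operatorname{ord}d+2\gamma+\operatorname{ord}q .$$

The orders of two independent vectors of $A$ sum to at most $\alpha$, and likewise for $B$ and $\beta$. We bound $\operatorname{ord}q$ using each of its two components.

- The component $r\wedge ab\in\Lambda^3(A\otimes B)$ corresponds to the bilinear form on $A\times B$ that kills $wd$, $ad+wb$ and $ab$. This form is nondegenerate. Its determinant is quadratic in $r\wedge ab$ and has weight $3(\alpha+\beta)$. So $\operatorname{ord}q\le\frac32(\alpha+\beta)$, and
$$\operatorname{ord}p_0\le\tfrac52(\alpha+\beta)+2\gamma=-\gamma/2 .$$
- The projection of $r$ to $\mathrm{Sym}^2A\otimes\Lambda^2B$ is a nonzero multiple of $w^2\otimes bd$. So the component $r\wedge uv$ gives $\operatorname{ord}q\le2\operatorname{ord}w+\beta+\gamma$. Since $w$ is independent of $a$ and of $c$,
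$$\operatorname{ord}p_0\le2\alpha+2\beta+3\gamma=\gamma .$$

Thus $\operatorname{ord}p_0\le0$, a contradiction. This finishes the proof of semistability in all nineteen cases.

## 5. The examples are linear sections as described

We use the refined Bézout theorem in the following form [F, Theorem 12.3 and Proposition 7.1].

**(B)** Suppose $Z(P)$ has irreducible components of the expected codimension $g-2$ whose degrees, counted with multiplicity, sum to at least $2g-2$. Then it has no other component. It is therefore Cohen–Macaulay of degree $2g-2$. In particular, if the reduced union of those components has degree $2g-2$, that union equals $Z(P)$ as a scheme.

We also need Mukai's equations for $X$ [M1, (0.1)], [M2, §2].

In genus 7 the coordinates $x_I$ are indexed by the even subsets of $\{1,\dots,5\}$. Write $x^i$ for the coordinate indexed by the complement $\{j<k<l<n\}$ of $i$, and put $x_{ji}=-x_{ij}$. The equations are

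$$Q_i=x_\emptyset x^i-x_{jk}x_{ln}+x_{jl}x_{kn}-x_{jn}x_{kl},\qquad Q_i'=\sum_{j\ne i}(-1)^jx_{ij}x^j .$$

The points with $x_\emptyset=1$ are given by a skew matrix $(x_{ij})$ and its five $4\times4$ Pfaffians.

In genus 9 a point of $V$ is $(p,A,B,q)$, with $p,q$ scalars and $A,B$ symmetric $3\times3$ matrices. The equations are

$$\operatorname{Cof}A=pB,\qquad \operatorname{Cof}B=qA,\qquad BA=pq\,I_3 .$$

### 5.1. Carpets and ribbons

Let $g=2k+1$. Let $M=(a_{i+j})$ and $N=(b_{i+j})$ be Hankel matrices of sizes $3\times(k-1)$ and $(k-1)\times3$, and let $K=\operatorname{antidiag}(1,-2,1)$. The balanced carpet is defined by the $2\times2$ minors of $M$ and $N$ and the entries of $NKM$ [ES, §3]. The balanced ribbon is its hyperplane section $a_k=b_0$.

In genus 9, set $p=q=0$. In genus 7, set $x_\emptyset=x_{45}=x^4=x^5=0$ and put

$$A=\begin{pmatrix}x_{14}&x_{15}\\x_{24}&x_{25}\\x_{34}&x_{35}\end{pmatrix},\qquad B=\begin{pmatrix}x_{23}&-x_{13}&x_{12}\\x^1&-x^2&x^3\end{pmatrix}.$$

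In both cases the equations of $X$ become the $2\times2$ minors of $A$ and $B$ and the entries of $BA$. Now take $A=M$, with $B=NK$ in genus 7 and $B=KNK$ in genus 9. This gives the carpet, and hence the ribbon.

### 5.2. Tangent developables and cuspidal curves

We choose a homomorphism $\mathrm{SL}_2\to G$, with lowering operator $f$, and an $\mathrm{SL}_2$-highest weight vector $v\in V$ of weight $g$ such that

$$[fv]\in X,\qquad [f^2v]\notin X. \tag{2}$$

Below, $*$ denotes a nonzero scalar.

- **$g=8,9$.** Take $\mathbb C^6=S^5$, with $fu_i=u_{i+1}$. The vectors $v,fv,f^2v$ are $u_{12},\,u_{13},\,u_{14}+u_{23}$ for $g=8$. They are $u_{123},\,u_{124},\,u_{125}+u_{134}$ for $g=9$.
- **$g=10$.** Take the principal $\mathrm{SL}_2$. The vectors are $X_6,\,*X_5,\,*X_4$. Long root vectors lie on $X$ and short ones do not.
- **$g=7$.** Take $\mathbb C^{10}=S^6\oplus S^2$. Then $V$ is the tensor product of the spin representations of $\mathrm{Spin}_7$ and $\mathrm{Spin}_3$. For the basis vector $u_I$, the sets $I\cap\{1,2,3\}$ and $I\cap\{4\}$ record the minus signs in its two weights. The vectors are $u_\emptyset$, $*u_{35}+*u_{45}$ and $*u_{25}+*u_{34}$. The second satisfies all ten equations, and the third violates $Q_1$.

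Let $P\cong S^g$ be generated by $v$, with basis $e_k=x^{g-k}y^k=*f^kv$. The tangent developable $T$ is the orbit closure of $[e_1]$, so $T\subset Z(P)$.

The space of quadrics on $S^g$ is multiplicity-free. Its $j$-th summand is spanned by the coefficients of the transvectant $(F,F)_{2j}$. The quadrics of $X$ restrict to a sum of such summands. The summands $j=0,1$ do not vanish at $e_1$, and all those with $j\ge3$ vanish at $e_2$. By (2), the summand $j=2$ therefore occurs.

Up to a nonzero factor independent of $k$, direct differentiation gives

$$(e_1,e_k)_4=k(k-1)(k-2)\big(12-g(7-k)\big)\,x^{2g-k-5}y^{k-3}.$$

Since $g\nmid12$, this vanishes only for $k\le2$. So the tangent space of $Z(P)$ at $[e_1]$ has dimension at most 2, and $T$ is a component of $Z(P)$. As $\deg T=2g-2$, (B) gives $Z(P)=T$. The cuspidal curve is a hyperplane section of $T$.

### 5.3. Graph curves

In each genus we embed $E$ as a subspace $P\subset V$ so that the graph curve lies in $X$. We then find two linear forms with no common zero on $Z(P)$. This shows $\dim Z(P)\le1$, so $Z(P)$ is the graph curve by (B). Since $X$ is cut out by quadrics, it contains any line that it meets in three points.

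For $g=7,9$ we use the notation of §3.2. It suffices to find $\sigma\in\mathrm{GL}(V)$ preserving $X$, and a vector $z$, such that

- the line $\langle z,\sigma z\rangle$ lies in $X$, and
- $z=\sum_{j\in J}z_j$, with $z_j\ne0$ and $\sigma z_j=\zeta^jz_j$.

Then $e_j\mapsto z_j$ embeds $E$ and sends the rim lines into $X$. Each hub line meets three rim lines, so it also lands in $X$. We write points of $P$ as $\sum y_jz_j$.

**Genus 9.** Let $D=\operatorname{diag}(D_1,D_2,D_3)=\operatorname{diag}(\zeta,\zeta^4,\zeta^7)$, which has determinant 1. Put

$$\sigma(p,A,B,q)=(p,DAD,D^{-1}BD^{-1},q),\qquad z=(1,C,\operatorname{Cof}C,\det C),\qquad C_{ij}=\frac1{D_iD_j-1}.$$

The matrix $DCD-C$ has rank one. So all minors are affine functions along the line joining $C$ and $DCD$, and $\langle z,\sigma z\rangle\subset X$.

By Cauchy's determinant formula, every coordinate of $z$ is nonzero. The $\sigma$-weights of the entries of $A$ are

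$$\begin{pmatrix}2&5&8\\5&8&11\\8&11&2\end{pmatrix}.$$

Those of $B$ are their negatives, and $p,q$ have weight 0. These weights make up exactly $J$. On $P$, coordinates of equal weight vanish together.

Impose $A_{11}=B_{22}=0$ on $Z(P)$, so that $A_{33}=B_{13}=0$. The $(2,2)$ cofactor of $A$ gives $A_{13}=0$, and hence $A_{22}=0$. The $(2,2)$ cofactor of $B$ then gives $B_{11}=B_{33}=0$. The other diagonal cofactors give $A=B=0$. Finally $pq=0$, so $p=q=0$.

**Genus 7.** Let $\sigma$ multiply $u_I$ by $\zeta^{\sum_{i\in I}w_i}$, where $w=(1,-2,-3,4,0)$. The weights modulo 9 are:

| weight | 0 | 1 | −1 | 2 | −2 | 4 | −4 | 3 | −3 |
|---|---|---|---|---|---|---|---|---|---|
| $I$ | ∅, 1234 | 15, 34 | 12, 2345 | 24, 1345 | 13, 25 | 23, 45 | 14, 1235 | 1245 | 35 |

Choose scalars $p_i$ with $p_1,p_2,p_4,p_5$ distinct and $p_3=p_5$, and put $b_{ij}=p_i-p_j$. Let $z$ be the point of $X$ with

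$$x_\emptyset=1,\qquad x_{ij}=b_{ij}/(\zeta^{w_i+w_j}-1).$$

The skew matrices of $\sigma z$ and $z$ differ by the rank two matrix $(b_{ij})$. So the Pfaffians are affine along the line joining them, and $\langle z,\sigma z\rangle\subset X$.

Among the $x_{ij}(z)$, only $x_{35}$ vanishes. We must still arrange that

$$x_{1245}(z)=\kappa_1b_{12}b_{45}-\kappa_2b_{14}b_{25}+\kappa_3b_{15}b_{24}=0 .$$

The $\kappa_i^{-1}$ are the numbers $(\zeta^a-1)(\zeta^b-1)$ for three different pairs $\{a,b\}$ with $a+b\equiv3$, so they are distinct. As the cross-ratio of $p_1,p_2,p_4,p_5$ varies, $(b_{12}b_{45}:-b_{14}b_{25}:b_{15}b_{24})$ runs through all triples of nonzero numbers with sum zero. Choose it to be $(\kappa_2-\kappa_3:\kappa_3-\kappa_1:\kappa_1-\kappa_2)$. Then $z$ has exactly the weights $J$.

On $P$, six of the equations involve the following monomials.

| equation | monomials | equation | monomials |
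|---|---|---|---|
| $Q_1$ | $y_4^2,\ y_{-2}y_1,\ y_0y_{-1}$ | $Q_1'$ | $y_{-4}^2,\ y_{-1}y_2,\ y_0y_1$ |
| $Q_2$ | $y_1^2,\ y_{-2}y_4,\ y_0y_2$ | $Q_4'$ | $y_2^2,\ y_{-4}y_{-1},\ y_0y_4$ |
| $Q_4$ | $y_{-2}^2,\ y_1y_4,\ y_0y_{-4}$ | $Q_5$ | $y_0^2,\ y_1y_{-1},\ y_2y_{-2},\ y_4y_{-4}$ |

On the line $\langle z,\sigma z\rangle$, the forms $y_j=s+t\zeta^j$ are pairwise nonproportional. So no quadric with exactly two monomials vanishes there. Applying this to $Q_1,Q_2,Q_4,Q_1'$ in turn shows that $x^1,x^2,x^4,x^5$ are nonzero at $z$. Hence every listed monomial has a nonzero coefficient.

Now impose $y_1=y_{-1}=0$. The equations $Q_1,Q_1',Q_4,Q_4',Q_5$ force $y_4,y_{-4},y_{-2},y_2,y_0$ to vanish in turn.

**Genus 8.** Let the Fano plane have points $\mathbb Z/7$, and as lines the translates of $\ell_0=\{1,2,4\}$. Put

$$\zeta=e^{2\pi i/7},\qquad p_i=\sum_{j=1}^6\zeta^{ij}u_j,\qquad q_\ell=\sum_{i\in\ell}p_i .$$

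The only relation among the $p_i$ is $\sum p_i=0$, so $\mathrm{GL}_3(\mathbb F_2)$ acts on $\mathbb C^6$ by permuting them. Send the edge $i\to\ell$ to $p_i\wedge q_\ell$. The vertex relations hold because $q_\ell\wedge q_\ell=0$ and $\sum_{\ell\ni i}q_\ell=2p_i$. This gives a nonzero equivariant map $E\to V$, which is injective since $E$ is irreducible. The nodes land in $X$, so the lines do too.

We have $q_{\ell_0}=\sum\eta_ju_j$, where $\eta_j=\zeta^j+\zeta^{2j}+\zeta^{4j}=(-1\pm\sqrt{-7})/2$. For $i\in\ell_0$,

$$x_{jk}(p_i\wedge q_{\ell_0})=\zeta^{ij}\eta_k-\zeta^{ik}\eta_j .$$

This is nonzero for $j\ne k$, because $\zeta\notin\mathbb Q(\sqrt{-7})$. The same formula gives $x_{16}+x_{25}+x_{43}=\eta_1\eta_6-\eta_6\eta_1=0$. By translation, this relation holds on all of $P$.

The group $\mathbb Z/7$ acts freely on the 14 vertices and 21 edges, so each nontrivial character occurs once in $E$. Therefore, on $P$, the two coordinates in each of the pairs

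$$(26,35),\ (36,45),\ (12,46),\ (13,56),\ (14,23),\ (15,24)$$

are nonzero multiples of one form. Call these forms $y_1,\dots,y_6$.

Impose $y_1=y_2=0$. The Plücker relation on the indices 1356 gives $y_4=0$. Relation 2346 gives $y_3y_5=0$, and then relation 1234, multiplied by $y_5$, gives $y_5=0$. Relations 1245 and 1246 give $y_6=0$ and $y_3=0$. Only $x_{16},x_{25},x_{43}$ remain. On a decomposable bivector at most one of them is now nonzero. Their sum is zero, so all three vanish.

### 5.4. The components of 8c and 8d

Restrict $a,b,c,d,u,v$ to a 2-plane $\Pi\subset\mathbb C^6$. This gives six vectors spanning $\Pi^*$, and an equation such as $au=0$ says that $a$ and $u$ are parallel. We solve equations (1) for 8c. They always force $ab=uv=0$.

- If $u,v\ne0$, then all six vectors are parallel, which is impossible.
- If $u\neq0=v$, then $a,b,c$ are parallel to $u$ and $d$ is not. So $w=0$.
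- If $u=0\ne v$, then $c,d$ are parallel to $v$, and $ad=0$. So $a=0$ or $d=0$, since otherwise all six vectors are parallel.

Adding the case $u=v=0$, we obtain the left column below. The right column imposes $ad+wb=0$.

| component of 8c | its section in 8d |
|---|---|
| plane: $v=w=0$; $a,b,u$ parallel | the line $a=0$ |
| plane: $u=a=0$; $c,d,v$ parallel | the line $c=0$ |
| quadric: $u=d=0$; $ab=cv=0$ | the lines $b=0$ and $c=0$ |
| quadric: $u=v=0$; $ab=wd=0$ | a smooth conic |

So 8c is a surface with four components, and 8d is a curve with five.

A form in $\Lambda^2(\Pi^\perp)$ vanishes on the tangent space of $X$ at $\Pi$. We claim that $W_{8c}$ contains a nonzero such form at every point $\Pi$ of 8c. This is a closed condition, so it suffices to treat general points.

If $u|_\Pi=0$, take $(\alpha a+\beta b)u$, where $0\neq\alpha a+\beta b\in\Pi^\perp$. At a general point of the first plane we have $a=c=\alpha u$ and $b=\beta u$ on $\Pi$. There take

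$$\alpha(a-\alpha u)(b-\beta u)+(c-\alpha u)v=\alpha(ab-uv)-\alpha\beta\,au+\alpha^2bu+cv .$$

Thus 8c and 8d are singular at every point. So all their components are generically nonreduced.

### 5.5. The components of 10c and 10d

Grade $\mathfrak g_2$ by the coefficient of $\alpha_2$, and put $H_6=[X_6,Y_6]$. Identify $\langle X_1,H_1,Y_1\rangle$ with binary quadratics and $\langle Y_2,\dots,Y_5\rangle$ with binary cubics, in weight variables $x_0,y$. Thus $Y_2=*x_0^3$, $Y_5=*y^3$ and $Y_1=*y^2$.

Identify $\langle X_2,\dots,X_5\rangle$ with the cubics through $\operatorname{ad}X_6$, which commutes with $\operatorname{ad}X_1$. Since $[X_1,Y_3]=-3Y_2$ and $[X_1,X_4]=-3X_5$, the equations $Y_2^*=Y_3^*$ and $X_5^*=X_4^*$ become the same condition $\ell=0$ on cubics.

The chart $Y_6^*=1$ of $X$ is the orbit of $Y_6$ under the exponential of the positive part of the grading. It is an affine space whose coordinates are a cubic $F$ and a scalar $t$. By $\mathrm{SL}_2$-equivariance, the graded components of its points are

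$$Y_6,\qquad F,\qquad *\operatorname{Hess}F+tH_6,\qquad *\operatorname{Jac}F+tF,\qquad (\mathrm{const}\cdot\operatorname{disc}F-t^2)X_6 .$$

Here $\operatorname{Jac}F$ is the cubic covariant. The starred constants are nonzero because $(\operatorname{ad}X_3)^3Y_6\ne0$.

The form $\ell((px_0+qy)^3)$ equals $p^2(*p+*q)$. So there is a $\kappa\ne0$ such that, with $x=x_0+\kappa y$, the form $\ell$ is a multiple of the coefficient of $x^2y$. Write $F=ax^3+3bx^2y+3cxy^2+dy^3$. When $b=0$, the standard formulas give

$$\operatorname{Hess}F=ac\,x^2+ad\,xy-c^2y^2,\qquad \ell(\operatorname{Jac}F)=*ac^2 .$$

Hence, in this chart, 10c is defined by

$$b=0,\qquad ac^2=0,\qquad a(\mu c+\kappa d)=c^2$$

for some constant $\mu$, with $t$ free. There are two components.

- Along $F=ax^3$ with $a\ne0$, we eliminate $d$ and are left with $c^2=0$. The multiplicity is 2.
- Along $F=dy^3$ with $d\neq0$, we eliminate $a$ and are left with $c^4=0$. The multiplicity is 4.

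Put $F=sx^3$ or $F=sy^3$. The closure of each component is then a cubic scroll $[1:t:t^2:s:st]$. As $3(2+4)=18=2g-2$, (B) shows that there is no other component.

Finally, $H_1^*$ is nonzero on $H_6$, and $Y_5^*$ is nonzero on $x^3$ and $y^3$. So the extra equation of 10d reads $t=*s$ on each scroll. It cuts out a conic and the ruling $t=\infty$. The two scrolls meet only along the conic $s=0$, so these four curves are distinct. The surface 10c is singular everywhere, hence so is its hyperplane section 10d. Its four components are therefore generically nonreduced.

This completes the proof of the Theorem. ∎
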